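\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\cG{\mathcal{G}}
\def\cQ{\mathcal{Q}}
\def\cV{\mathcal{V}}
\def\cF{\mathcal{F}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\bx{\mathbf{x}}
\def\bz{\mathbf{z}}
\def\bv{\mathbf{v}}
\def\bY{\mathbf{Y}}
\def\bD{\mathbf{D}}
\def\bS{\mathbf{S}}
\def\bN{\mathbf{N}}
\def\bT{\mathbf{T}}
\def\bW{\mathbf{W}}
\def\bJ{\mathbf{J}}
\def\bF{\mathbf{F}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ser}{Ser}
\DeclareMathOperator{\wt}{wt}

\title[The maximum degree in random planar graphs]{The limit law of the maximum degree\\ in random planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

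\begin{document}

\begin{abstract}
This article determines the limit law of the maximum degree of a uniformly random labelled planar graph with $n$ vertices. The maximum degree is $c\log n-\frac c2\log\log n$, with $c\approx2.529$, up to bounded fluctuations that follow a discretised Gumbel law. The best previous result, by Drmota, Gim\'enez, Noy, Panagiotou and Steger, was $c\log n+O(\log\log n)$. We also prove that, for every sufficiently large $k$, the number of labelled planar graphs of maximum degree at most $k$ is asymptotic to $g_kn^{-7/2}\gamma_k^nn!$, uniformly in $k$. The proof carries vertex spins through the decomposition of planar graphs by connectivity, and uses the twice-derived generating function as a local coordinate at the singularity.
\end{abstract}

\maketitle

\section{Introduction}

A planar graph has average degree less than $6$, but a few of its vertices may have a very large degree. In this article we ask how large these degrees are in a typical planar graph. Graphs are simple and their vertices are labelled. We write $\cG_n$ for the set of planar graphs on $\{1,\dots,n\}$, and $\Delta_n$ for the maximum degree of a uniformly random element of $\cG_n$. Gim\'enez and Noy~\cite{GN} proved that
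\begin{equation}\label{eq:GN}
|\cG_n|\sim g\,n^{-7/2}\gamma^n\,n!,\qquad \gamma\approx27.23,
\end{equation}
and that the same holds for connected graphs, with another constant in place of $g$. Drmota, Gim\'enez and Noy~\cite{DGN} proved that the expected proportion of vertices of degree $d$ tends to a limit $p_d$, which is the same for connected and general graphs, and that
\begin{equation}\label{eq:DGN}
p_d\sim\kappa\,d^{-1/2}q^d\quad\text{as }d\to\infty,\qquad \kappa>0,\quad q\approx0.67345 .
\end{equation}
We put $\bar p_k:=\sum_{d>k}p_d$ and $c:=1/\log(1/q)\approx2.529$.

A first estimate of $\Delta_n$ was obtained by McDiarmid and Reed~\cite{MR}, who showed by counting arguments that it is of order $\log n$ with high probability. A second approach, due to Drmota, Gim\'enez, Noy, Panagiotou and Steger~\cite{DGNPS}, combines generating functions with Boltzmann samplers and gives $\Delta_n=c\log n+O(\log\log n)$ with high probability. This leaves open the second-order term, the size of the fluctuations, and the limit law. To our knowledge none of the three has been determined since. The corresponding questions for planar maps were answered by Gao and Wormald~\cite{GW}, and sparse planar graphs were treated by Kang and Missethan~\cite{KM}.

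A closely related problem is to count planar graphs whose degrees are bounded. These classes were studied by Dowden~\cite{Dow}. Precise asymptotics are known for cubic~\cite{BKLM} and $4$-regular~\cite{NRR} planar graphs, by methods that are specific to small degrees. The two problems have the same obstacle. A planar graph is built from $3$-connected ones by substituting networks for edges, and each network changes the degrees at \emph{both} ends of its edge. A constraint on degrees thus becomes an interaction between adjacent vertices of a $3$-connected planar graph, and no exact solution of the resulting model is available.

\begin{figure}
{\small
\begin{tabular}{lll}
&Location of $\Delta_n$&Fluctuations\\
\hline\hline
McDiarmid and Reed&$\Theta(\log n)$&$O(\log n)$\\
Drmota \emph{et al.}&$c\log n$&$O(\log\log n)$\\
This article&$c\log n-\frac c2\log\log n+\mathrm{const}$&bounded, Gumbel\\
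\hline
\end{tabular}}
\caption{Results on the maximum degree of a random planar graph.}
\end{figure}

In this article we show that the interaction can be controlled as long as it involves only rare vertices. This settles the first problem, and the second one for all large bounds. Define
$$
m_n:=c\Big(\log n-\tfrac12\log\log n+\log\frac{\kappa q}{(1-q)\sqrt c}\Big).
$$

\begin{theorem}[Limit law of the maximum degree]\label{thm:law}
For every $\eta>0$,
$$
\sup_{k\ge0}\big|\PP(\Delta_n\le k)-e^{-n\bar p_k}\big|=O(n^{-1+\eta}).
$$
In particular, uniformly over integers $k$,
$$
\PP(\Delta_n\le k)=\exp\big(-q^{\,k-m_n}\big)+o(1).
$$
Moreover $\EE\Delta_n=m_n+O(1)$ and $\mathrm{Var}\,\Delta_n=O(1)$. For fixed $j$, the numbers of vertices of degree $d$, for $|d-m_n|\le j$, are at total variation distance $o(1)$ from independent Poisson variables of means $np_d$.
\end{theorem}

\begin{theorem}[Planar graphs of bounded degree]\label{thm:count}
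There is an integer $k_0$ such that, for every $k\ge k_0$, the number of graphs in $\cG_n$ of maximum degree at most $k$ is
$$
g_k\,n^{-7/2}\gamma_k^n\,n!\,\big(1+O(1/n)\big),
$$
where $g_k,\gamma_k>0$ and the error term is uniform in $k$. As $k\to\infty$, we have $g_k\to g$ and $\log(\gamma/\gamma_k)=\bar p_k+O(q^{(2-\eta)k})$ for every $\eta>0$.
\end{theorem}

Both results follow from one statement about weights on degrees. For a complex sequence $\psi=(\psi_d)_{d\ge0}$, put $\|\psi\|_U:=\sup_d|\psi_d|U^{-d}$ and
$$
Z_n(\psi):=\sum_{H\in\cG_n}\ \prod_{v\in H}(1+\psi_{\deg v}).
$$

\begin{theorem}[Weights on degrees]\label{thm:weights}
Let $1<U<1/q$. There is $\eps>0$ such that, whenever $\|\psi\|_U\le\eps$,
$$
Z_n(\psi)=g(\psi)\,n^{-7/2}\gamma(\psi)^n\,n!\,\big(1+O(1/n)\big),
$$
where $g(\psi)=g+O(\|\psi\|_U)$ and $\log(\gamma(\psi)/\gamma)=\sum_dp_d\psi_d+O(\|\psi\|_U^2)$. In addition, for $n\ge n_0(U)$,
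\begin{equation}\label{eq:main}
\frac{Z_n(\psi)}{|\cG_n|}=\exp\Big(n\sum_dp_d\psi_d+O\big(n\|\psi\|_U^2+\|\psi\|_U\big)\Big).
\end{equation}
All implied constants depend only on $U$.
\end{theorem}

By~\eqref{eq:DGN}, the threshold $1/q$ cannot be increased. On the other hand, our proof gives no explicit value of $k_0$, and Theorem~\ref{thm:count} says nothing about small $k$.

\smallskip
\emph{Related methods.} We follow the same decomposition by connectivity as Fusy's random sampler for planar graphs~\cite{Fusy}. He starts from trees, climbs the successive levels of connectivity, and carries marked vertices along the whole chain. Two derivations then produce a square-root singularity. We carry spins along that chain, and the twice-derived series serves as our local coordinate.

Other ingredients are borrowed as well. Passing from general maps to $3$-connected ones goes back to Tutte~\cite{Tut} and to Mullin and Schellenberg~\cite{MS}; Stufler~\cite{Stu} used the route from maps to graphs to obtain local limits. Collapsing clusters adapts the gasket decomposition of loop models and stuffed maps~\cite{BBG,Bor}, and marked clusters of patterns in maps appear in~\cite{DHW}. Our rules for singular expansions are variants of those in~\cite[Ch.~2]{Drm}. The continuation argument of Section~\ref{sec:derive} is an elementary case of separate analyticity in the sense of Hartogs and Siciak~\cite{Sic}.

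\section{Overview}

The proof has three steps. A weight $1+\sum_u\nu(u)u^{d}$ on vertices of degree $d$ defines a spin system: each vertex chooses a number $u$, and an edge whose ends have chosen $u$ and $u'$ has weight $uu'$. Spin systems behave well under decomposition by connectivity, as we explain in Section~\ref{sec:spin}.

In Section~\ref{sec:weak} we treat \emph{weak} interactions, which here means that all the numbers $u$ are close to $1$. We show that they displace the singularity of the generating function without changing its type. The chain of constructions is
$$
\begin{gathered}
\text{maps with degree weights}\to\text{maps with spins}\to\text{3-connected graphs}\\
\to\text{networks}\to\text{2-connected graphs}\to\text{planar graphs}.
\end{gathered}
$$

To detect a prescribed degree we need spins on a whole circle, of radius close to $1/q$. In Section~\ref{sec:heavy} we prove a cruder fact about such spins: below the singularity, the series converge if these spins are rare enough. This is the step that excludes clusters of vertices of large degree.

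In Section~\ref{sec:derive} we combine the two results. The inverse function of the twice-derived series is holomorphic across the singular point for weak interactions, and holomorphic before that point for all spins. The three-circles theorem shows that it is holomorphic across the singular point for all spins. This gives Theorem~\ref{thm:weights}, from which Theorems~\ref{thm:law} and~\ref{thm:count} are deduced in Section~\ref{sec:final}.

\section{Spin series}\label{sec:spin}

\subsection{Definitions}
Let $I$ be a set, whose elements are called \emph{spins}, with a distinguished element $o$. A \emph{vertex weight} is a vector $\bx\in\ell^1(I)$, and an \emph{edge weight} is a symmetric matrix $\bY\in\ell^\infty(I\times I)$. Entries are complex. The weight of a multigraph with vertex set $V$ is
$$
\sum_{\chi:V\to I}\ \prod_{v\in V}x_{\chi(v)}\prod_{\text{edges }vv'}Y_{\chi(v)\chi(v')} .
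$$
The \emph{spin series} of a class is the sum of the weights of its objects, divided by $n!$ for a graph with $n$ labelled vertices. Root vertices and poles are unlabelled and unweighted. Their spins are prescribed and written as indices, so that rooted series take values in $\ell^\infty(I)$ or $\ell^\infty(I\times I)$. The case $|I|=1$ gives the ordinary series $f(x,y)$ of the class.

A \emph{plain point} is a pair $[x,y]:=(x\mathbf e,y\one)$ with $x,y\ge0$, where $\mathbf e$ is the indicator of $o$ and $\one$ has all entries equal to $1$. It is \emph{interior} for $f$ if $f(x',y')<\infty$ for some $x'>x$ and $y'>y$. An object with $n$ weighted vertices and $m$ weighted edges has weight at most $\|\bx\|^n\|\bY\|^m$ in modulus. Hence the spin series is holomorphic near an interior plain point. At that point its entries all equal $f(x,y)$, and its differential has norm at most $\partial_xf+\partial_yf$. (For holomorphic functions on Banach spaces, see~\cite{Muj}.)

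Put $\cQ(x_0,y_0):=\{[x,y]:0<x<x_0,\ 0<y\le y_0\}$. A simple planar graph has at most three times as many edges as vertices. So, for a class of such graphs, the points of $\cQ(x_0,y_0)$ are interior if $f(x_0,y_0)<\infty$, and the differential of the spin series is bounded on $\cQ(x_0,y_0)$ if also $\partial_xf(x_0,y_0)<\infty$.

We write $G$, $C$, $B$ for the series of all, connected, and $2$-connected planar graphs; the single edge counts as $2$-connected. The vertex-rooted series are $C'_i=\partial C/\partial x_i$ and $B'_i=\partial B/\partial x_i$. A \emph{network} is a connected simple graph with two ordered poles that is $2$-connected and planar once the poles are made adjacent. We write $\bD$ for the series of networks, $\bS$ for those that are series compositions, and $\bN=\bD-\bS$. Finally $\bT$ counts $3$-connected planar graphs with at least four vertices, rooted at a directed edge that is then deleted.

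Besides~\eqref{eq:GN} and~\eqref{eq:DGN}, we use the following facts on the ordinary series. They are reviewed in~\cite[Sec.~8]{Fusy}.

\begin{proposition}[Bender, Gao and Wormald~\cite{BGW}; Gim\'enez and Noy~\cite{GN}]\label{prop:known}
Let $\rho=1/\gamma$ and $z_0=\rho\,C'(\rho,1)$. Then $z_0$ is the radius of convergence of $z\mapsto D(z,1)$. The numbers $w_0:=D(z_0,1)$ and $\partial_zD(z_0,1)$ are finite, and $w_0$ is the radius of convergence of $w\mapsto T(z_0,w)$.
\end{proposition}

\subsection{Decomposition rules}
The classical decompositions of graphs and maps glue pieces along one or two vertices. Once the spins of these vertices are fixed, the weights of the pieces multiply. The usual equations therefore hold for spin series. In them, $\mathbf A\bz\mathbf B$ denotes the matrix with entries $\sum_kA_{ik}z_kB_{kj}$, and all other operations on matrices are entrywise.

\smallskip\noindent{\bf Graphs} (see~\cite{Wal,GN} and~\cite[Sec.~4]{Fusy}). The decompositions into components and blocks give
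\begin{equation}\label{eq:block}
G=e^C,\qquad C'_i(\bx,\bY)=\exp B'_i(\bz,\bY),\quad\text{where } z_i=x_iC'_i(\bx,\bY).
\end{equation}
The $2$-connected graphs rooted at a directed unweighted edge are counted by $(1+\bD)/(1+\bY)$, so that
\begin{equation}\label{eq:B}
B(\bz,\bY)=\frac12\int_0^1\sum_{i,j}z_iz_jY_{ij}\,\frac{1+D_{ij}(\bz,t\bY)}{1+tY_{ij}}\,dt .
\end{equation}
The decomposition of networks gives
\begin{equation}\label{eq:net}
\bS=\bN\bz\bD,\qquad \bN=(1+\bY)\,e^{\bS+\bT(\bz,\bD)}-1-\bS .
\end{equation}
At a plain point $(\bz,\bW)=[z,w]$, the linear map $\bS\mapsto\bS\bz\bW$ is $zw$ times a projection. So the equation $\bS=(\bW-\bS)\bz\bW$ defines a holomorphic function $\Ser(\bz,\bW)$ near every plain point. Its values are symmetric, as one sees for small $\bW$ by expanding it.

\smallskip\noindent{\bf Maps} (see~\cite{Tut,MS}). Maps are planar and may have loops and multiple edges. Let $M_i$ count rooted maps, the vertex map included, whose root vertex has spin $i$. Let $E_{ij}$ count maps rooted at an unweighted non-loop edge whose ends, also unweighted, have spins $i$ and $j$. A \emph{plane network} is a rooted nonseparable map with at least two edges, deprived of its root edge.

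A rooted map with at least one edge consists of the block of its root edge, with a rooted map inserted in each corner. Charging each corner to the half-edge that precedes it changes the edge weight into $\hat\bY$ below. If $\hat\bD$ denotes the series of plane networks at $(\bz,\hat\bY)$, then
\begin{equation}\label{eq:map1}
\begin{gathered}
\hat Y_{ij}=M_iY_{ij}M_j,\qquad E_{ij}=M_iM_j(1+\hat D_{ij}),\\
M_i=1+\hat Y_{ii}+\sum_jz_j\hat Y_{ij}(1+\hat D_{ij}).
\end{gathered}
\end{equation}
Removing the series, parallel and polyhedral networks leaves the single edge:
\begin{equation}\label{eq:map2}
\hat\bY=\hat\bD-\Ser(\bz,\hat\bD)-\frac{\hat\bD^2}{1+\hat\bD}-2\,\bT(\bz,\hat\bD).
\end{equation}
The factor $2$ counts the two embeddings of a $3$-connected planar graph.

\subsection{Additional techniques for singular expansions}
In this subsection and in Section~\ref{sec:weak}, all holomorphic functions are real at real points.

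\begin{definition}
Let $\Sigma$ be a set of real points in a complex Banach space, and let $\pi_0$ lie in its closure. Let $f$ be a Banach-valued function that is holomorphic near the points of $\Sigma$ close to $\pi_0$, and let $\alpha\in\{\frac12,\frac32,\frac52\}$. We say that $f$ has \emph{type $\alpha$ at $\pi_0$ along $\Sigma$} if there are functions $a,b,\delta$, holomorphic near $\pi_0$, with $\delta$ scalar and $\delta(\pi_0)=0$, such that every $\pi\in\Sigma$ close to $\pi_0$ satisfies $\delta(\pi)>0$ and
$$
f=a+b\,\delta^\alpha\quad\text{in a neighbourhood of }\pi .
$$
We call $\delta$ the \emph{discriminant}. Its derivatives are always taken at $\pi_0$.
\end{definition}

A holomorphic function of $(\pi,\delta^\alpha)$ has type $\alpha$: split it into its even and odd parts in the second variable. Hence holomorphic operations preserve the type. Differentiation lowers a type $\alpha\ge\frac32$ by one. We need two further rules.

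\begin{lemma}[integration]\label{lem:int}
Let $f(\pi,t)$ be holomorphic near $\Sigma\times[0,1]$ and near $\{\pi_0\}\times[0,1)$. Assume that it has type $\alpha\le\frac32$ at $(\pi_0,1)$ along $\Sigma\times[0,1]$, with $\partial_t\delta<0$. Then $\int_0^1f\,dt$ has type $\alpha+1$ at $\pi_0$ along $\Sigma$, with discriminant $\delta(\pi,1)$.
\end{lemma}
\begin{proof}
Fix $t_1<1$ close to $1$. The integral of $f$ over $[0,t_1]$ and the integral of $a$ over $[t_1,1]$ are holomorphic at $\pi_0$. Since $(\pi,\delta)$ are local coordinates, we can write $b/\partial_t\delta=b_1(\pi,\delta)$. A primitive of $b\delta^\alpha$ with respect to $t$ is $\delta^{\alpha+1}\int_0^1b_1(\pi,\lambda\delta)\lambda^\alpha d\lambda$. Its value at $t_1$ is holomorphic at $\pi_0$, because $\delta(\pi_0,t_1)>0$. Its value at $1$ has the required form.
\end{proof}

\begin{lemma}[inversion]\label{lem:inv}
Let $h$ and $f$ have type $\frac32$ at $\pi_0$ along $\Sigma$, with the same discriminant $\delta$. Let $k$ be holomorphic near a set $\Sigma'$, with $k(\Sigma')\subset\Sigma$ and $k(\pi')\to\pi_0$ as $\pi'\to\pi_0'$ in $\Sigma'$. Assume that, at the points of $\Sigma'$ close to $\pi_0'$, the map $k$ is a local inverse of $h$ and $dk$ is bounded. Then $k$ and $f\circ k$ have type $\frac32$ at $\pi_0'$ along $\Sigma'$. Their discriminant $\delta'$ satisfies $d\delta'=d\delta\circ\lim dk$.
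\end{lemma}
\begin{proof}
Write $h=a+b\delta^{3/2}$. Along $k(\Sigma')$, the operators $dh$ converge in norm to $da(\pi_0)$ and have bounded inverses. So $da(\pi_0)$ is invertible, with inverse $\lim dk$. Put $\delta':=\delta\circ a^{-1}$.

For $\pi'$ near a point of $\Sigma'$, let $\pi=k(\pi')$ and $\sigma=\sqrt{\delta(\pi)}$. Then $\pi'=a(\pi)+b(\pi)\sigma^3$. By the implicit function theorem, $\pi=P(\pi',\sigma^3)$, where $P$ is holomorphic at $(\pi_0',0)$ and $P(\cdot,0)=a^{-1}$. Applying $\delta$ gives $\sigma^2=\delta'(\pi')+\sigma^3Q(\pi',\sigma^3)$ with $Q$ holomorphic. Thus $\delta'>0$ on $\Sigma'$, and
$$
\sigma':=\sqrt{\delta'(\pi')}=\sigma\sqrt{1-\sigma Q(\pi',\sigma^3)} .
$$
Solving for $\sigma$ gives $\sigma^3=\sigma'^3\,\Theta(\pi',\sigma')$ with $\Theta$ holomorphic. Splitting $\Theta$ into even and odd parts shows that $\sigma^3$ has type $\frac32$ with discriminant $\delta'$. Finally, $\pi$ and $f(\pi)$ are holomorphic functions of $(\pi',\sigma^3)$.
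\end{proof}

\begin{remark}\label{rk:twosided}
The decomposition rules will give only one of the identities $h\circ k=\mathrm{id}$ and $k\circ h=\mathrm{id}$. However, they give it near a whole segment of plain points, at whose origin both differentials are the identity. The product of the differentials in the other order is then a norm-continuous family of projections that starts at the identity. It is therefore constant, and $h$ and $k$ are local inverses all along the segment.
\end{remark}

\section{Decomposition of planar graphs with weak interactions}\label{sec:weak}

We follow the chain of constructions from bottom to top. The set $I$ is arbitrary.

\subsection{Maps with weights on degrees}
Let $F_d$ count rooted maps whose root vertex has degree $d$, with weight $y$ per edge, $t$ per face, and $v_k$ per non-root vertex of degree $k$. Thus $F_0=t$. We use the following result in its dual form.

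\begin{proposition}[Bouttier, Di Francesco and Guitter~\cite{BDG}; see also~\cite{BG,Bud}]
Put $L=\omega+s+r/\omega$, where $r$ and $s$ are the power series defined by
\begin{equation}\label{eq:BDG}
r=yt+y\sum_{k\ge1}v_k[\omega^{-1}]L^{k-1},\qquad s=y\sum_{k\ge1}v_k[\omega^{0}]L^{k-1}.
\end{equation}
Then $F_d=\int_0^t[\omega^0]L^d\,dt$.
\end{proposition}

Fix $z>0$, and take first $\bv=z\one$ and $t=1$. The terms $k=3$ in~\eqref{eq:BDG} show that $r$ and $s$ have the same radius of convergence in $y$; call it $y_c(z)$. It is also the radius of convergence of $M=\sum_dF_d$, because $\partial_tM=s/(yz)$ and a map with $m$ edges has at most $m+1$ faces. For $y<y_c$, the second equation forces $s+2\sqrt r<1$, and it reads
$$
s\sqrt{(1-s)^2-4r}=yz .
$$
Hence $y_c$ is finite, the series converge at $y_c$, and the value $\xi_c$ of $s+2\sqrt r$ at $y_c$ is \emph{strictly} less than $1$. Choose any $\xi_0\in(\xi_c,1)$, and define the Banach spaces
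$$
\cV=\Big\{\bv:\sum_k|v_k|\xi_0^k<\infty\Big\},\qquad \cF=\Big\{\bF:\sup_d|F_d|\xi_0^{-d}<\infty\Big\}.
$$

\begin{lemma}[maps with weights on degrees]\label{lem:BDG}
The function $y_c$ is continuous. Let $\pi_0=(y_c(z),z\one)$ and $\Sigma=\{(y,z'\one):0<y<y_c(z')\}$. For $t=1$, the series $\bF(y,\bv)\in\cF$ converges absolutely near each point of $\Sigma$ close to $\pi_0$. It has type $\frac32$ at $\pi_0$ along $\Sigma$, with $\partial_y\delta<0$. At $\pi_0$ we have $F_d=\Theta(d^{-5/2}\xi_c^d)$.
\end{lemma}
\begin{proof}
In the domain $|s|+2\sqrt{|r|}<\xi_0$, the right sides of~\eqref{eq:BDG} are holomorphic in $(r,s,y,t,\bv)$, and $([\omega^0]L^d)_d$ is holomorphic with values in $\cF$. The system has nonnegative coefficients. For nonnegative parameters, the series $(r,s)$ is therefore its least nonnegative solution.

Call a positive solution \emph{stable} if the Jacobian matrix $A$ of the right sides with respect to $(r,s)$ has spectral radius less than $1$. A stable solution is the least one, since the difference $e\ge0$ between the two satisfies $e\le Ae$ by convexity. It also persists for nearby positive parameters. As the sequence $(|v_k|)$ is close to $z'\one$ whenever $\bv$ is, the series then converge absolutely in a complex neighbourhood.

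At $(\pi_0,1)$ the matrix $A$ is positive. Its spectral radius is at most $1$, because for $y<y_c$ the positive vector $e=\partial_y(r,s)$ satisfies $Ae<e$. It equals $1$ by the definition of $y_c$. At $(\pi_0,t)$ with $0<t<1$, the solution is strictly smaller, hence stable. So the series are holomorphic near $\{\pi_0\}\times[0,1)$.

At $(\pi_0,1)$ the diagonal entries of $A$ are less than $1$, so the second equation can be solved for $s$. The first one becomes $r=\phi(r;y,\bv,t)$, with $\phi_r=1$ and $\phi_{rr},\phi_y,\phi_t>0$. By the Morse lemma with parameters,
$$
\phi-r=\sigma^2-\delta(y,\bv,t),
$$
where $\sigma$ is a local coordinate increasing with $r$, and $\partial_y\delta,\partial_t\delta<0$. Where $\delta>0$, the solution $\sigma=-\sqrt\delta$ is stable, so it is given by the series. Its derivative in $y$ blows up as $\delta\to0$. Hence $y<y_c(z')$ is locally equivalent to $\delta(y,z'\one,1)>0$, and $y_c$ is continuous. Moreover $(r,s)$ has type $\frac12$, and Lemma~\ref{lem:int} shows that $\bF$ has type $\frac32$.

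Finally, at $\pi_0$ put $\xi(t)=s+2\sqrt r$. The local limit theorem for a lazy simple random walk gives $[\omega^0]L^d=\Theta(d^{-1/2}\xi(t)^d)$, uniformly for $\frac12\le t\le1$. Also $\xi_c-\xi(t)=\Theta(\sqrt{1-t})$. Integrating over $t$ gives the estimate of $F_d$; the range $t\le\frac12$ is exponentially smaller.
\end{proof}

\subsection{Maps with spins}
Let $\Sigma_M:=\{[z,y]:z>0,\ 0<y<y_c(z)\}$. By the continuity of $y_c$, its points are interior for $M$.

\begin{proposition}[maps with spins]\label{prop:maps}
For every $z>0$, the series $(M_i)$ and $(E_{ij})$ have type $\frac32$ at $[z,y_c(z)]$ along $\Sigma_M$, with a common discriminant such that $\partial_y\delta<0$.
\end{proposition}
\begin{proof}
Put $y=Y_{oo}$ and $\bJ=\bY-y\one$, and expand each edge weight as $y+J_{ij}$. An edge is \emph{black} if the first term is chosen, and \emph{red} otherwise. A \emph{cluster} is a connected component of the spanning red subgraph. The sum over spins factorises over the clusters. A cluster $K$ contributes its weight $\wt(K)$ at $(\bz,\bJ)$.

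Consider a face of a cluster, with $\ell$ corners listed from a given starting point. Let $\Phi_\ell$ be the total weight of all ways to fill it. In a filling, each cluster has an \emph{outer} face, the one that contains the boundary. Collapse the boundary to a root vertex. Then take each cluster that does not lie in an inner face of another cluster of the filling, and collapse it to a vertex, together with its inner faces. What remains is a rooted map with black edges only.

To undo this, we first distribute the $d$ half-edges of the root vertex, in order, among the $\ell$ corners. Hence
\begin{equation}\label{eq:fill}
\Phi_\ell=\sum_{d\ge0}\binom{d+\ell-1}{d}F_d(y,\bv),
\end{equation}
where $v_k$ is the total weight of all ways to expand a vertex of degree $k$. Choose a half-edge at such a vertex in a canonical way. If the cluster has an edge, root it at the corner that contains this half-edge. This corner is cut in two. So, if the outer face has degree $\ell$, the other $k-1$ half-edges are distributed among $\ell+1$ places. Therefore
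\begin{equation}\label{eq:v}
v_k=\sum_iz_i+\sum_K\wt(K)\binom{k+\deg f_0-1}{\deg f_0}\prod_{f\ne f_0}\Phi_{\deg f}.
\end{equation}
Here $K$ runs over rooted maps with at least one edge, $f_0$ is the root face, and $f$ runs over the other faces. In the same way, looking at the cluster of the root,
\begin{equation}\label{eq:ME}
\begin{aligned}
M_i&=\Phi_1+\sum_K\wt_i(K)\,\Phi_{\deg f_0+1}\prod_{f\ne f_0}\Phi_{\deg f},\\
E_{ij}&=\sum_K\wt_{ij}(K)\prod_f\Phi_{\deg f}.
\end{aligned}
\end{equation}
For $M_i$ the root marker cuts a corner in two. For $E_{ij}$ the root edge is declared red, and $K$ runs over maps rooted at a non-loop edge. The indices on $\wt$ mean that roots are unweighted and have the given spins. Near $\Sigma_M$, these identities are exact for each power of $\bJ$, and they determine the terms of successive degrees in $\bJ$ recursively.

Put $\Lambda=(1-\xi_0)^{-1}$. Then $|\Phi_\ell|\le\|\bF\|\Lambda^\ell$, and the sequence $k\mapsto\binom{k+\ell-1}{\ell}$ has norm at most $\Lambda^{\ell+1}$ in $\cV$. There are at most $12^m$ rooted maps with $m$ edges. Each has at most $m+1$ vertices and $m+1$ faces, and its face degrees add up to $2m$. So, for $\bz$ and $\bF$ bounded and $\bJ$ small, the right sides of~\eqref{eq:v} and~\eqref{eq:ME} are holomorphic in $(\bz,\bY,\bF)$. Write~\eqref{eq:v} as $\bv=\Gamma(\bz,\bY,\bF)$, and set
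$$
h(\bz,\bY,\bv):=\big(\bz,\bY,\ \bv-\Gamma(\bz,\bY,\bF(y,\bv))\big).
$$
By Lemma~\ref{lem:BDG}, $h$ has type $\frac32$ along the points $([z',y],z'\one)$ with $[z',y]\in\Sigma_M$. When $\bJ=0$, the function $\Gamma$ does not depend on $\bF$. So $dh$ is block triangular at these points, with identity blocks on the diagonal, and its inverse is bounded.

Apply Lemma~\ref{lem:inv} and restrict the inverse of $h$ to the points $(\bz,\bY,0)$. We obtain a solution of~\eqref{eq:fill} and~\eqref{eq:v} for which $\bv$ and $\bF$ have type $\frac32$ along $\Sigma_M$, with $\partial_y\delta<0$. Substitution in~\eqref{eq:ME} gives functions of type $\frac32$. Near each point of $\Sigma_M$ they have the same expansion in powers of $\bJ$ as $M_i$ and $E_{ij}$, so they coincide with these series.
\end{proof}

\subsection{3-connected planar graphs}
Let $w_c(z)$ be the radius of convergence of $w\mapsto T(z,w)$. We regard $\hat\bD$ as a function of $(\bz,\bY)$. By~\eqref{eq:map1} and Proposition~\ref{prop:maps}, it has type $\frac32$.

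\begin{lemma}[singular points]\label{lem:match}
For every $z>0$, we have $\hat D(z,y_c(z))=w_c(z)$.
\end{lemma}
\begin{proof}
Both $\hat D$ and $\partial_y\hat D$ stay bounded as $y\uparrow y_c$. Since $2T(z,\hat D)\le\hat D$, we have $\hat D(z,y_c)\le w_c(z)$. Suppose that the inequality is strict. Then~\eqref{eq:map2} and~\eqref{eq:map1} express $\hat Y$, $M$ and $y$, in this order, as functions of $\hat D$ that are analytic at $\hat D(z,y_c)$. The derivative of $y$ does not vanish there, because $\partial_y\hat D$ is bounded. So $M$ is analytic at $y=y_c$, which contradicts Pringsheim's theorem.
\end{proof}

\begin{proposition}[3-connected planar graphs]\label{prop:T}
The series $\bT$ has type $\frac32$ at $[z_0,w_0]$ along $\cQ(z_0,w_0)$, with $\partial_w\delta<0$ and $\partial_z\delta\le0$.
\end{proposition}
\begin{proof}
Let $y_0=y_c(z_0)$ and $h(\bz,\bY)=(\bz,\hat\bD)$. By~\eqref{eq:map2}, the function $f=\bT\circ h$ is obtained from $(M_i)$ and $\hat\bD$ by holomorphic operations. So $h$ and $f$ have type $\frac32$ at $[z_0,y_0]$. Equations~\eqref{eq:map2} and~\eqref{eq:map1} express $\bY$ in terms of $(\bz,\hat\bD)$, which defines a map $k$ with $k\circ h=\mathrm{id}$. By Remark~\ref{rk:twosided}, applied to the segments $[z,ty]$ with $0\le t\le1$, it is a local inverse of $h$.

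The points $[z,w]$ of $\cQ(z_0,w_0)$ are interior for $T$, so $w<w_c(z)$. By Lemma~\ref{lem:match}, there is a unique $y<y_c(z)$ with $\hat D(z,y)=w$, and $k([z,w])=[z,y]$. Let $[z,w]\to[z_0,w_0]$. Then $\limsup y\le y_0$, since $y_c$ is continuous. Also $\liminf y\ge y_0$, since $\hat D(z,y')\le\hat D(z_0,y')<w_0$ for each fixed $y'<y_0$.

The series $\hat D-2T(z,\hat D)$ counts non-polyhedral networks, so it increases with $y$. Hence $2\partial_wT\le1$. Also $z\partial_zT\le w\partial_wT$, since the graphs counted have more edges than non-pole vertices. So $d\bT$, and with it $dk$, is bounded near $[z_0,w_0]$ on $\cQ(z_0,w_0)$, and Lemma~\ref{lem:inv} applies. It gives $\partial_w\delta<0$, because $\partial_y\hat D$ has a finite positive limit. Finally $\partial_z\delta\le0$, because $\delta>0$ on $\cQ(z_0,w_0)$.
\end{proof}

\subsection{2-connected, connected, and general planar graphs}

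\begin{proposition}[planar graphs with weak interactions]\label{prop:weak}
The series $G$ has type $\frac52$ at $[\rho,1]$ along $\cQ(\rho,1)$. In the expansion $G=a+b\delta^{5/2}$, we have $\partial_x\delta<0$ and $b([\rho,1])\ne0$.
\end{proposition}
\begin{proof}
\emph{Networks.} By Proposition~\ref{prop:T}, the map
$$
h(\bz,\bW)=\big(\bz,\ (1+\bW)\,e^{-\Ser(\bz,\bW)-\bT(\bz,\bW)}-1\big)
$$
has type $\frac32$ along $\cQ(z_0,w_0)$. By~\eqref{eq:net} and Remark~\ref{rk:twosided}, the map $k(\bz,\bY)=(\bz,\bD)$ is its local inverse. By Proposition~\ref{prop:known}, $k$ sends $\cQ(z_0,1)$ into $\cQ(z_0,w_0)$, tends to $[z_0,w_0]$ at $[z_0,1]$, and has a bounded differential. So Lemma~\ref{lem:inv} shows that $\bD$ has type $\frac32$ at $[z_0,1]$. As $\partial_zD$ and $\partial_yD$ are positive, the new discriminant satisfies $\partial_z\delta<0$ and $\partial_y\delta<0$.

\emph{2-connected graphs.} A network has at least as many edges as non-pole vertices, so $D(z_0/\lambda,\lambda)\le D(z_0,1)$ for $\lambda<1$. Hence $[z_0,t]$ is interior for $D$ when $t<1$, and Lemma~\ref{lem:int} applies to~\eqref{eq:B}. Thus $B$ has type $\frac52$, and $(B'_i)$ has type $\frac32$, with the same discriminant as $\bD$.

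\emph{Connected graphs.} Put $h(\bz,\bY)=((z_ie^{-B'_i})_i,\bY)$ and $k(\bx,\bY)=((x_iC'_i)_i,\bY)$. These maps are local inverses, by~\eqref{eq:block} and Remark~\ref{rk:twosided} applied to the segments $[tx,y]$. The map $k$ sends $\cQ(\rho,1)$ into $\cQ(z_0,1)$ and tends to $[z_0,1]$ at $[\rho,1]$. Its differential is bounded, because $\partial_x^2C(\rho,1)<\infty$ by the connected version of~\eqref{eq:GN}. So Lemma~\ref{lem:inv} shows that $(C'_i)$ has type $\frac32$, with $\partial_x\delta<0$. By Lemma~\ref{lem:int}, $C=\int_0^1\sum_ix_iC'_i(t\bx,\bY)\,dt$ has type $\frac52$.

\emph{General graphs.} The series $G=e^C$ has type $\frac52$ as well. If $b([\rho,1])$ were zero, then $\partial_x^3G(x,1)$ would stay bounded as $x\uparrow\rho$, contrary to~\eqref{eq:GN}.
\end{proof}

\section{Convergence in the presence of heavy vertices}\label{sec:heavy}

In this section $I=\{o,*\}$, and vertices of spin $*$ are called \emph{heavy}. All weights are nonnegative, and series take values in $[0,\infty]$. We write $(z,\eps)$ for the vertex weight, and put
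$$
\bY_u=\begin{pmatrix}1&u\\u&u^2\end{pmatrix}.
$$
With this edge weight, a heavy vertex of degree $d$ receives a factor $u^d$. The aim is to pass from one heavy vertex to arbitrarily many, without any loss in the range of $u$.

\subsection{3-connected planar graphs}
Take the vertex weight $(z_0,0)$, so that only poles can be heavy, and take $W_{oo}=w_0$. Then $T_{*o}$ is a power series in the single variable $W_{*o}$. Let $w_1$ be its radius of convergence.

\begin{lemma}[heavy vertices in 3-connected graphs]\label{lem:heavyT}
If $W_{oo}<w_0$ and $W_{*o}<w_1$, and $W_{**}$ is any finite number, then all entries of $\bT((z_0,\eps),\bW)$ are finite for some $\eps>0$.
\end{lemma}
\begin{proof}
Consider maps with weights $((z_0,0),y_0\bY_u)$, where $y_0=y_c(z_0)$. Then $\hat D_{oo}=w_0$ and $M_*=\sum_dF_du^d$. By Lemma~\ref{lem:BDG}, the latter series has radius of convergence $u_c=1/\xi_c$, and it has a finite derivative at $u_c$. Put $w(u)=\hat D_{*o}$. By~\eqref{eq:map1},
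$$
M_*=1+y_0u^2M_*^2+z_0y_0uM_*M_o\,(1+w(u)),
$$
so $w(u)$ also has a finite derivative at $u_c$.

We claim that $w(u_c)\ge w_1$. Otherwise, by~\eqref{eq:map2},
$$
\hat Y_{*o}=w-\frac{z_0w_0w}{1+z_0w_0}-\frac{w^2}{1+w}-2T_{*o}(w)
$$
is an analytic function of $w$ at $w(u_c)$. The same is then true of
$$
M_*=1+\frac{\hat Y_{*o}^2}{\hat Y_{oo}}+z_0\hat Y_{*o}(1+w)\qquad\text{and}\qquad u=\frac{\hat Y_{*o}}{y_0M_oM_*}.
$$
As in Lemma~\ref{lem:match}, it follows that $M_*$ is analytic at $u=u_c$, which contradicts Pringsheim's theorem.

By monotone convergence, we can now choose $u\in(1,u_c)$, and $y<y_0$ close to $y_0$, such that $\hat D_{oo}>W_{oo}$ and $\hat D_{*o}>W_{*o}$ at the weights $((z_0,0),y\bY_u)$. Replace the vertex weight by $(z_0,\eps)$, which can only increase $\hat\bD$. This is the model of Lemma~\ref{lem:BDG} with $v_k=z_0+\eps u^k$. Taking $\xi_0\in(\xi_c,1/u)$ in that lemma, we see that $M_o$ and $M_*$ are finite for small $\eps>0$. By~\eqref{eq:map1}, all entries of $\hat\bD$ are finite. Hence so are those of $2\bT((z_0,\eps),\hat\bD)\le\hat\bD$.

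It remains to replace $\hat D_{**}>0$ by $W_{**}$. In a simple planar graph, $j$ heavy vertices span at most $3j$ edges. So any increase of this entry is compensated by a decrease of $\eps$, up to a constant factor due to the poles.
\end{proof}

\subsection{Planar graphs}

\begin{lemma}[one heavy pole]\label{lem:one}
For $0<u<1/q$, we have $D_{*o}((z_0,0),\bY_u)<w_1$.
\end{lemma}
\begin{proof}
Let $c_n$ be the number of connected graphs in $\cG_n$. Let $h_{m,d}$ be the number of connected graphs in $\cG_m$ with a marked vertex of degree $d$. Join the marked vertex $v$ of such a graph, by a bridge, to any vertex of a connected planar graph with $n-m$ vertices. This can be done in $\binom nmh_{m,d}(n-m)c_{n-m}$ ways, and $v$ gets degree $d+1$. Each pair formed by a connected graph and a vertex arises at most once with $m<n/2$. Divide by $nc_n$ and let $n\to\infty$. This gives
$$
p_{d+1}\ge\sum_m\frac{h_{m,d}}{m!}\rho^m .
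$$
By~\eqref{eq:DGN}, $C'_*((\rho,0),\bY_u)$ is therefore finite for $u<1/q$. By~\eqref{eq:block}, so is $B'_*((z_0,0),\bY_u)$, and hence so is its derivative in $u$, which equals $z_0(1+D_{*o})/(1+u)$. Now $T_{*o}(D_{*o})\le D_{*o}<\infty$, which gives $D_{*o}\le w_1$. The inequality is strict because $D_{*o}$ increases strictly with $u$.
\end{proof}

\begin{proposition}[heavy vertices in planar graphs]\label{prop:heavy}
Let $1<U<1/q$.
\begin{itemize}
\item[(i)] For $z<z_0$, the series $B'_o$ and $B'_*$ are finite at $((z,\eps),\bY_U)$ for some $\eps>0$.
\item[(ii)] For $x<\rho$, the series $G$ is finite at $((x,\eps),\bY_U)$ for some $\eps>0$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Choose $z'\in(z,z_0)$, and choose $\lambda>1$ with $z'\lambda^3\le z_0$. Let $\tilde\bN$, $\tilde\bS$, $\tilde\bD$ be the network series at $((z',0),\lambda\bY_U)$. A network with $n$ non-pole vertices has at most $3n+1$ edges, so $\tilde D_{*o}\le\lambda D_{*o}((z_0,0),\bY_U)$. If $\lambda$ is close to $1$, then $\tilde D_{*o}<w_1$ by Lemma~\ref{lem:one}, and $\tilde D_{oo}<w_0$ by continuity. Since only poles are heavy, the entries $\tilde S_{**}$ and $T_{**}((z',0),\tilde\bD)$ do not involve $\tilde D_{**}$. They are finite, by~\eqref{eq:net} and Lemma~\ref{lem:heavyT}. Hence $\tilde D_{**}$ is finite too.

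The right sides of~\eqref{eq:net} are series with nonnegative coefficients in $\bz,\bY,\bN,\bS$. Evaluate them at $(\tilde\bN,\tilde\bS)$, but with the weights $((z,\eps),\bY_U)$. For $\eps=0$, each entry is strictly smaller than the corresponding entry of $(\tilde\bN,\tilde\bS)$, because $z<z'$ and $\lambda>1$. By Lemma~\ref{lem:heavyT} and dominated convergence, this remains true for some $\eps>0$.

A network is built from networks with fewer edges. So, by induction on $m$, the contribution of networks with at most $m$ edges to $(\bN,\bS)$ is bounded by $(\tilde\bN,\tilde\bS)$. Thus $\bD$ is finite at $((z,\eps),\bY_U)$, and so is $B\le\sum z_iz_jY_{ij}(1+D_{ij})$. The derivatives of $B$ are finite at all smaller values of $z$ and $\eps$. As $z<z_0$ was arbitrary, (i) follows.

(ii) Choose $x'\in(x,\rho)$ and put $z=x'C'(x',1)<z_0$, so that $xe^{B'(z,1)}<z$. By (i), there is $\eps'>0$ such that, at the weights $((z,\eps'),\bY_U)$, we have $xe^{B'_o}\le z$ and $B'_*<\infty$. Choose $\eps>0$ with $\eps e^{B'_*}\le\eps'$. By~\eqref{eq:block} and induction on the number of vertices, $xC'_o\le z$ and $\eps C'_*\le\eps'$ at $((x,\eps),\bY_U)$. Hence $G=e^C\le e^{z+\eps'}$.
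\end{proof}

\section{Deriving the singular expansion}\label{sec:derive}

Fix $1<U<U_1<U_2<1/q$. From now on, $I$ is the disc $\{u\in\mathbb C:|u|\le U_1\}$, regarded as a discrete set, and $o=1$. For $\nu\in\ell^1(I)$, put
$$
G(x,\nu):=\sum_n\frac{x^n}{n!}\sum_{H\in\cG_n}\ \prod_{v\in H}\Big(1+\sum_u\nu(u)\,u^{\deg v}\Big).
$$
This is the spin series at $\bx=x(\mathbf e+\nu)$ and $Y_{uu'}=uu'$. Primes on $G$ denote derivatives in $x$.

\subsection{From weights on degrees to spins}
The next lemma is a form of a classical representation due to Wolff~\cite{Wol}.

\begin{lemma}[representation]\label{lem:rep}
Every sequence $\psi$ with $\|\psi\|_U<\infty$ can be written as $\psi_d=\sum_u\nu(u)u^d$, with $\|\nu\|=O(\|\psi\|_U)$.
\end{lemma}
\begin{proof}
Choose radii $U<r_1<r_2<\dots<U_1$, and put $|\psi|_j=\sum_d|\psi_d|r_j^{-d}$. Then $|\psi|_1=O(\|\psi\|_U)$. Suppose that $|\psi|_j<\infty$. Let $\varpi$ be a primitive $N$th root of unity, and define
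$$
\nu_j(r_j\varpi^a)=\frac1N\sum_{d<N}\psi_dr_j^{-d}\varpi^{-ad},\qquad 0\le a<N .
$$
Then $\|\nu_j\|\le|\psi|_j$. The remainder $\psi_d-\sum_u\nu_j(u)u^d$ vanishes for $d<N$, and has modulus at most $2|\psi|_jr_j^d$ for $d\ge N$. For $N$ large, its norm $|\cdot|_{j+1}$ is thus at most $|\psi|_j/2$. Start with $j=1$, repeat with the successive remainders, and take $\nu=\sum_j\nu_j$.
\end{proof}

\subsection{The twice-derived series as a local coordinate}

\begin{proposition}[square-root singularity]\label{prop:sqrt}
There are functions $\rho(\nu)$ and $\zeta(\sigma,\nu)$, holomorphic near $0$ and $(0,0)$, with $\rho(0)=\rho$ and $\partial_\sigma\zeta(0,0)\ne0$, such that
$$
G''(x,\nu)=\zeta\big(\sqrt{\rho(\nu)-x},\,\nu\big)
$$
in a neighbourhood of each point $(x,0)$ with $x<\rho$ close to $\rho$.
\end{proposition}
\begin{proof}
Let $\varphi$ be a M\"obius map from the unit disc onto $\{|u|<U_2\}$, with $\varphi(0)=1$. Put $\lambda_1=1/\max_I|\varphi^{-1}|>1$. For $|\lambda|<\lambda_1$ and $u\in I$, define
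$$
u_\lambda=\varphi\big(\lambda\varphi^{-1}(u)\big).
$$
Thus $u_0=1$, $u_1=u$, $|u_\lambda|<U_2$, and $1_\lambda=1$. Let $A(x,\lambda,\nu)$ be the series $G''(x,\nu)$ in which every $u^{\deg v}$ is replaced by $u_\lambda^{\deg v}$. Note that $A(x,\lambda,0)=G''(x,0)$ for all $\lambda$. We study the inverse function of $x\mapsto A(x,\lambda,\nu)$.

\emph{Small $\lambda$.} The edge weight $(u_\lambda u'_\lambda)_{u,u'}$ is holomorphic in $\lambda$, and it equals $\one$ at $\lambda=0$. By Proposition~\ref{prop:weak}, we have $A=a_2+b_2\sqrt\delta$ near the points $(x,0,0)$ with $x<\rho$ close to $\rho$. Here $a_2,b_2,\delta$ are holomorphic at $(\rho,0,0)$, where $b_2\ne0$ and $\partial_x\delta<0$. Put $\zeta_0=G''(\rho,0)$. By the implicit function theorem, the system
$$
\zeta=a_2+b_2\sigma,\qquad\sigma^2=\delta
$$
can be solved for $(x,\sigma)$. We get a function $x=\Xi(\zeta,\lambda,\nu)$, holomorphic and bounded for
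$$
|\zeta-\zeta_0|<2r_0,\qquad|\lambda|\le\lambda_0,\qquad\|\nu\|<\eps_0,
$$
where $r_0,\eps_0>0$ and $0<\lambda_0<1$. It inverts $A$ near the points $(\zeta,0,0)$ with $\zeta<\zeta_0$ close to $\zeta_0$. The function $\Xi_0(\zeta):=\Xi(\zeta,0,0)$ satisfies $\rho-\Xi_0(\zeta)\sim c_0(\zeta_0-\zeta)^2$ with $c_0>0$.

\emph{All $\lambda$, before the singularity.} Let $r>0$ be small and put $\zeta_1=\zeta_0-2r$. On the disc $|\zeta-\zeta_1|\le\frac65r$ we have $|\arg(\zeta_0-\zeta)|\le\arcsin\frac35<\frac\pi4$. So $\Xi_0$ sends this disc into a compact subset of $\{|x|<\rho\}$, and $G''(\Xi_0(\zeta),0)=\zeta$ on it. By Proposition~\ref{prop:heavy}(ii), applied with $U_2$, the function $A$ is holomorphic and bounded when $x$ is near this compact set, $|\lambda|<\lambda_1$, and $\nu$ is small. By the Schwarz lemma,
$$
A(\Xi_0(\zeta'),\lambda,\nu)=\zeta'+O(\|\nu\|),
$$
uniformly for $|\zeta'-\zeta_1|\le\frac65r$ and $|\lambda|<\lambda_1$. By Rouch\'e's theorem, there is $\eps_1\in(0,\eps_0)$, depending on $r$, such that the equation $A(\Xi_0(\zeta'),\lambda,\nu)=\zeta$ has a unique solution $\zeta'$ in this disc whenever
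$$
|\zeta-\zeta_1|<r,\qquad|\lambda|<\lambda_1,\qquad\|\nu\|<\eps_1 .
$$
The function $\Xi_0(\zeta')$ is holomorphic on this domain and bounded by $\rho$. It agrees with $\Xi$ near $(\zeta_1,0,0)$, since both invert $A$ there. So it extends $\Xi$.

\emph{Interpolation.} Expand $\Xi=\sum_mc_m(\lambda,\nu)(\zeta-\zeta_1)^m$. For $\|\nu\|<\eps_1$, Cauchy's estimates give
$$
c_m=O(r_0^{-m})\ \text{ for }|\lambda|\le\lambda_0,\qquad c_m=O(r^{-m})\ \text{ for }|\lambda|<\lambda_1 .
$$
By Hadamard's three-circles theorem in the variable $\lambda$,
$$
c_m(1,\nu)=O\big((r_0^{1-\vartheta}r^{\vartheta})^{-m}\big),\qquad \vartheta=\frac{\log(1/\lambda_0)}{\log(\lambda_1/\lambda_0)}\in(0,1).
$$
The point is that $r_0$ and $\vartheta$ do not depend on $r$. So we can choose $r$ so small that $r_0^{1-\vartheta}r^\vartheta>3r$. Then $\Xi(\zeta,1,\nu)$ is holomorphic for $|\zeta-\zeta_1|<3r$ and $\|\nu\|<\eps_1$. This domain contains $(\zeta_0,0)$.

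\emph{Conclusion.} We have $\Xi(\zeta,1,0)=\Xi_0(\zeta)$. The identity $G''(\Xi(\zeta,1,\nu),\nu)=\zeta$ holds near $(\zeta_1,0)$. By analytic continuation, it holds near $(\zeta,0)$ for all $\zeta\in[\zeta_1,\zeta_0)$. Since $\Xi_0$ has a nondegenerate critical point at $\zeta_0$, the Morse lemma with parameters gives $\Xi(\zeta,1,\nu)=\rho(\nu)-\sigma^2$. Here $\sigma$ is a local coordinate, which we take positive for $\zeta<\zeta_0$ and $\nu=0$. It remains to express $\zeta$ in terms of $(\sigma,\nu)$.
\end{proof}

\subsection{Extraction of coefficients}

\begin{lemma}[the rest of the circle]\label{lem:circle}
If $|x_1|=\rho$ and $x_1\ne\rho$, then $G(x,\nu)$ extends holomorphically to a neighbourhood of $(x_1,0)$.
\end{lemma}
\begin{proof}
In this proof, ordinary series are taken at $y=1$. Put $z_1=x_1C'(x_1)$. All coefficients of $C'$ are positive, so $|z_1|<z_0$. By Proposition~\ref{prop:heavy}(i), the vector $(B'_u(\bz,\bY))_u$, with $Y_{uu'}=uu'$, is holomorphic in $\bz$ near $z_1\mathbf e$. Consider the system
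$$
z_u=x\,(\mathbf e+\nu)(u)\,\exp B'_u(\bz,\bY),\qquad u\in I.
$$
At $(x,\nu,\bz)=(x_1,0,z_1\mathbf e)$, the differential of the right side in $\bz$ has its image in the line $\mathbb C\mathbf e$, on which it acts as $z_1B''(z_1)$. Now $zB''(z)<1$ for $0<z<z_0$, because $ze^{-B'(z)}$ is the inverse function of $xC'(x)$ and so has a positive derivative. Hence $|z_1B''(z_1)|<1$, and the implicit function theorem applies. By uniqueness, the solution continues the series of~\eqref{eq:block}. This continues $x\partial_xC=\sum_uz_u$, and therefore $C$ and $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Fix a small $\eta>0$, and let $\mathcal K=\{|x|\le\rho,\ |x-\rho|\ge\eta\}$. By Proposition~\ref{prop:heavy}, Lemma~\ref{lem:circle} and compactness, $G''(x,\nu)$ is holomorphic and bounded for $x$ near $\mathcal K$ and $\nu$ small. Proposition~\ref{prop:sqrt} continues it to the disc $|x-\rho|<2\eta$, slit along $\rho(\nu)\cdot[1,\infty)$. So, for all $\nu$ in a small ball, $x\mapsto G''(\rho(\nu)x,\nu)$ is holomorphic in a fixed slit disc $\{|x|<1+\eta'\}\setminus[1,\infty)$. It is uniformly bounded there, and has a uniform expansion in powers of $\sqrt{1-x}$. The transfer theorem~\cite[Ch.~VI]{FS} gives
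$$
n!\,[x^n]G(x,\nu)=g(\nu)\,n^{-7/2}\rho(\nu)^{-n}\,n!\,\big(1+O(1/n)\big)
$$
uniformly, where $g(\nu)$ is holomorphic and $g(0)=g$.

Put $f(\nu)=\log(\rho/\rho(\nu))$. For large $n$, and on a smaller ball,
$$
\frac{n!\,[x^n]G(x,\nu)}{|\cG_n|}=\exp\big(nf(\nu)+e_n(\nu)\big),
$$
where $f$ and $e_n$ are holomorphic, uniformly bounded, and zero at $\nu=0$. Hence $e_n(\nu)=O(\|\nu\|)$ and $f(\nu)=df(0)\nu+O(\|\nu\|^2)$. Differentiating at $0$ gives
$$
df(0)\nu=\lim_{n\to\infty}\frac1n\,\EE\sum_v\sum_u\nu(u)u^{\deg v}.
$$
In particular $\frac1n\EE\sum_vU_1^{\deg v}$ is bounded. Given $\psi$, take $\nu$ as in Lemma~\ref{lem:rep}, so that $Z_n(\psi)=n!\,[x^n]G(x,\nu)$. Since $U<U_1$, dominated convergence gives $df(0)\nu=\sum_dp_d\psi_d$. All the assertions follow, with $g(\psi)=g(\nu)$ and $\gamma(\psi)=1/\rho(\nu)$.
\end{proof}

\section{The maximum degree}\label{sec:final}

Take $\psi_d=-1$ for $d>k$, and $\psi_d=0$ otherwise. Then $Z_n(\psi)$ counts the graphs of maximum degree at most $k$, and $\|\psi\|_U=U^{-k-1}$. So Theorem~\ref{thm:weights} applies for all large $k$.

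\subsection{Planar graphs of bounded degree}
\begin{proof}[Proof of Theorem~\ref{thm:count}]
Fix any $U\in(1,1/q)$, and choose $k_0$ so large that Theorem~\ref{thm:weights} applies, with $g(\psi)\ne0$, for $k\ge k_0$. This gives the uniform formula, with $g_k=g(\psi)\to g$ and $\gamma_k=\gamma(\psi)$. These numbers are positive: $\gamma_k$ is the limit of $Z_{n+1}/(nZ_n)$, and $g_k$ is then also a nonzero limit of positive numbers. They do not depend on $U$. The estimate of $\log(\gamma/\gamma_k)$ follows on taking $U$ close to $1/q$.
\end{proof}

\subsection{The limit law}
\begin{proof}[Proof of Theorem~\ref{thm:law}]
We may assume that $\eta<1$. Take $U=q^{-1+\eta/3}$, so that $U^{-2}<q$. By~\eqref{eq:main}, for all large $n$ and $k$,
\begin{equation}\label{eq:law}
\PP(\Delta_n\le k)=\exp\big(-n\bar p_k+O(nU^{-2k}+U^{-k})\big).
\end{equation}
By~\eqref{eq:DGN}, $\bar p_k\sim\frac{\kappa q}{1-q}k^{-1/2}q^k$. Let $k_1$ be the largest $k$ with $n\bar p_k\ge\log n$. Then $q^{k_1}=O((\log n)^{3/2}/n)$. For $k\ge k_1$, the error term in~\eqref{eq:law} is therefore $O(n^{-1+\eta})$. For $k<k_1$, both $\PP(\Delta_n\le k)$ and $e^{-n\bar p_k}$ are $O(1/n)$, by monotonicity. This proves the first estimate.

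By the choice of $m_n$, we have $n\bar p_k\sim q^{k-m_n}$ when $k-m_n$ is bounded. The second estimate follows for such $k$, and then for all $k$ by monotonicity.

Since $U^{-2k}=o(\bar p_k)$, formula~\eqref{eq:law} also shows that, for $k$ larger than some constant,
$$
\PP(\Delta_n\le k)=O\big(e^{-n\bar p_k/2}\big),\qquad \PP(\Delta_n>k)=O\big(n\bar p_k+U^{-k}\big).
$$
As $\bar p_{k+1}/\bar p_k\to q$, the tails of $\Delta_n-m_n$ decay geometrically, uniformly in $n$. This gives the bounds on the mean and the variance.

Finally, let $X_d$ be the number of vertices of degree $d$. Take $\psi_d=s_d-1$ for $|d-m_n|\le j$, where $s_d\in[0,1]$, and $\psi_d=0$ otherwise. Then $n\|\psi\|_U^2\to0$, so~\eqref{eq:main} yields
$$
\EE\prod_ds_d^{X_d}=\exp\Big(\sum_dnp_d(s_d-1)+o(1)\Big).
$$
The number of indices $d$ and the means $np_d$ are bounded. Every subsequence therefore has a further subsequence along which this number is constant and the means converge. Along it, the vector $(X_d)$ converges in law to a vector of independent Poisson variables. For integer vectors this is convergence in total variation, which concludes the proof.
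\end{proof}

\end{document}
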